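\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\vol}{\mathrm{vol}}

\title{Flow-Cut Gaps in Polymatroidal Networks without Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri, Kannan, Raja and Viswanath proved that the flow-cut gap of an
undirected polymatroidal network with $k$ source-sink pairs is $O(\log k)$.
Their proof for sparsest cut rests on Bourgain's embedding theorem, and their
proof for multicut is a separate region growing argument. We obtain both
results from one short deterministic lemma, with the explicit bound $4H_k$,
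where $H_k=1+\frac12+\dots+\frac1k$. The sources are ordered by repeatedly
setting aside the one with the lightest Voronoi cell, and balls of a common
radius are then cut around them. The only outside result needed for the gap is
linear programming duality. An independent section gives a direct proof of the
poly-logarithmic gaps for directed networks with symmetric demands.
\end{abstract}

\section{Introduction}

In a \emph{polymatroidal network} the edges that meet at a node share their
capacity: the total flow on a set $S$ of edges at $v$ may not exceed
$\rho_v(S)$, where $\rho_v$ is monotone and submodular. Edge capacities and node
capacities are both special cases. The model goes back to Hassin \cite{Hassin}
and to Lawler and Martel \cite{LM}, who studied a single commodity in a directed
graph. Chekuri, Kannan, Raja and Viswanath \cite{CKRV}, motivated by wireless
communication, took up the case of $k$ commodities. Their main result is that in
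undirected networks the sparsest cut is within a factor $O(\log k)$ of the
maximum concurrent flow, and the minimum multicut is within a factor $O(\log k)$
of the maximum throughput flow. The purpose of this paper is to give a simpler
proof.

\medskip\noindent
{\bf Earlier proofs:}
For edge capacities, following the work of Leighton and Rao \cite{LR}, the
multicut bound was proved by region growing \cite{GVY} and the sparsest cut
bound by Bourgain's embedding \cite{Bourgain,LLR,AR}. Both are tight up to a
constant factor. Feige, Hajiaghayi and Lee \cite{FHL} handled node capacities
through embeddings into the line with small average distortion. The proof in
\cite{CKRV} extends both routes. For sparsest cut it takes a line embedding from
Bourgain's theorem and bounds the average cost of a threshold cut by the
Lov\'asz extensions of the $\rho_v$. For multicut it removes the long edges,
localizes the threshold bound to an annulus, finds an annulus of slow volume
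growth, and iterates. The later work on sparsest cut in this model that we are
aware of also goes through embeddings, into trees \cite{LMM} or into the line
\cite{CL}.

\subsection{Overview of results and technical ideas}

We prove the following. Theorem numbers in \cite{CKRV} refer to the arXiv
version.
\begin{itemize}
\item In undirected networks both gaps are at most $4H_k$, and the cuts can be
found in deterministic polynomial time (Theorem~\ref{thm:main}). For cuts
induced by a bi-partition of the nodes the bound is $8H_k$. This gives
Theorems~6 and~8 and Corollary~1 of \cite{CKRV} in full.
\item In directed networks with symmetric demands both gaps are
$O(\log k\log\log k)$ (Theorem~\ref{thm:dir}). This implies Theorems~2 and~4 of
\cite{CKRV}, and improves the bound
$O(\min\{\log^3k,\log^2 n\log\log n\})$ of the latter, where $n$ is the number of
nodes. The first result does not depend on this one.
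\end{itemize}

The main proof runs as follows. The dual of the flow problem gives a metric on
the nodes and a volume for each node. Order the sources, let $g_j(v)$ be the
distance from $v$ to the first $j$ of them, and cut each of $g_1,\dots,g_k$ at
the same threshold $\theta$. This separates every pair at distance at least
$2\theta$. As $\theta$ varies, a node $v$ pays at most twice its volume for each
\emph{distinct} value among $g_1(v),\dots,g_k(v)$. A new value can appear at step
$j$ only in the Voronoi cell of the $j$th source among the first $j$. If the
order is chosen backwards, that cell can be made to hold at most a $1/j$ fraction
of the volume. This single use of the pigeonhole principle replaces both the
embedding theorem and region growing.

\medskip\noindent
{\bf Sources of the ideas:}
The relaxation by Lov\'asz extensions, and the idea of charging an edge of a
threshold cut to an end close to the threshold, are from \cite{CKRV}; we prove
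what we need of them. Assigning each node to the first center within a common
radius, with the centers in random order, is the partition of Calinescu, Karloff
and Rabani \cite{CKR}. Fakcharoenphol, Rao and Talwar \cite{FRT} used one order
for all scales, and Mendel and Naor \cite{MN} showed that this construction
controls all the distances from a point simultaneously. The fact that
$g_1(v),\dots,g_k(v)$ take at most $H_k$ values in expectation under a random
order underlies Cohen's least-element lists \cite{Cohen}, and Mendel and Schwob
\cite{MS} used it to bound the time needed to compute the partition of
\cite{CKR}. Our ordering is a deterministic form of that fact, similar in spirit
to the reverse greedy algorithm for $k$-median \cite{CKY}. What we add is the
observation that the same count bounds the polymatroidal cost of the cuts over
all radii at once, so that no embedding has to be built. The directed result
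adapts the recursion of Seymour \cite{Seymour} and of Even, Naor, Rao and
Schieber \cite{ENRS}.

\section{Flows and Cuts in Polymatroidal Networks}\label{sec:defs}

Until Section~\ref{sec:dir}, $G=(V,E)$ is an undirected graph without loops. We
write $\delta(U)$ for the set of edges with exactly one end in $U$, and $x(S)$
for $\sum_{e\in S}x(e)$. Each node $v$ has a \emph{polymatroid} $\rho_v$ on
$\delta(v)$, that is, a monotone submodular function with $\rho_v(\emptyset)=0$.
Such a function is subadditive. We are given pairs $(s_1,t_1),\dots,(s_k,t_k)$
with $s_i\ne t_i$, and demands $D_i>0$.

\subsection{Flows}

Let $\cP_i$ be the set of simple $s_i$-$t_i$ paths. A flow sends a non-negative
amount along each path of each $\cP_i$. Let $R_i$ be the total amount sent for
pair $i$, and $f(e)$ the total amount passing through $e$. The flow is feasible
if
\begin{equation}\label{eq:cap}
f(S)\le\rho_v(S)\qquad\text{for all } v\in V,\ S\subseteq\delta(v).
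\end{equation}
The \emph{maximum throughput flow} $\tau$ is the largest feasible value of
$\sum_iR_i$. The \emph{maximum concurrent flow} $\lambda$ is the largest number
for which some feasible flow has $R_i\ge\lambda D_i$ for all $i$.

\subsection{Cuts}

\begin{defn}
The \emph{cost} of a set of edges $F$ is
\[
\nu(F)=\min\Big\{\sum_v\rho_v(A_v)\ :\ A_v\subseteq\delta(v),\
F\subseteq\bigcup_vA_v\Big\}.
\]
The set $F$ \emph{separates} a pair if its two nodes lie in different components
of $G-F$, and is a \emph{multicut} if it separates every pair. If the total
demand $D(F)$ of the separated pairs is positive, the \emph{sparsity} of $F$ is
$\nu(F)/D(F)$.
\end{defn}

By monotonicity the minimum is attained by sets $A_v$ that partition $F$, so this
is the cost used in \cite{CKRV}. A feasible flow sends at most
$f(F)\le\sum_vf(A_v)\le\sum_v\rho_v(A_v)$ between the pairs separated by $F$.
Hence every multicut costs at least $\tau$, and every sparsity is at least
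$\lambda$.

We assume that $G$ is connected, so that distances are finite. Otherwise add
edges and extend each $\rho_v$ by $S\mapsto\rho_v(S\cap E)$. The new edges carry
no flow and can be cut for free, so none of the problems changes.

\section{Relaxations for Cuts}\label{sec:relax}

The material in this section is standard \cite{Edmonds,Lovasz,CKRV}. We include
the proofs to keep the paper self-contained.

\subsection{The Lov\'asz extension}

Let $\rho$ be a polymatroid on a finite set $N$. For $x\in\R_+^N$ put
\[
x^t=\{e\in N: x(e)\ge t\},\qquad \hrho(x)=\int_0^\infty\rho(x^t)\,dt .
\]
The \emph{greedy vector} of an ordering $e_1,e_2,\dots$ of $N$ is given by
$c(e_j)=\rho(N_j)-\rho(N_{j-1})$, where $N_j=\{e_1,\dots,e_j\}$.

\begin{lemma}\label{lem:greedy}
The maximum of $c\cdot x$ over greedy vectors $c$ equals $\hrho(x)$, and it is
attained by any ordering along which $x$ is non-increasing. If
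$x=\sum_Sy_S\mathbf 1_S$ with $y\ge0$, then $\hrho(x)\le\sum_Sy_S\rho(S)$.
\end{lemma}

\begin{proof}
For $e_j\in S$, submodularity gives
$c(e_j)\le\rho(S\cap N_j)-\rho(S\cap N_{j-1})$. Summing, $c(S)\le\rho(S)$ for all
$S$. Thus $c\cdot x=\int_0^\infty c(x^t)\,dt\le\hrho(x)$. If $x$ is
non-increasing along the ordering, then every $x^t$ is a prefix and equality
holds. For this $c$ we get $\hrho(x)=\sum_Sy_Sc(S)\le\sum_Sy_S\rho(S)$.
\end{proof}

\subsection{Multicut and sparsest cut}

A \emph{length assignment} consists of a vector $\ell_v\in\R_+^{\delta(v)}$ for
each node $v$. It gives the edge $e=uv$ the length $\ell_u(e)+\ell_v(e)$, and $d$
denotes the resulting shortest path distance. The \emph{volume} of $X\subseteq V$
is $\vol(X)=\sum_{v\in X}\hrho_v(\ell_v)$.

\begin{lemma}\label{lem:dual}
There is a length assignment with $\vol(V)\le\tau$ and $d(s_i,t_i)\ge1$ for all
$i$. There is also one with $\vol(V)\le\lambda$ and $\sum_iD_i\,d(s_i,t_i)\ge1$.
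\end{lemma}

\begin{proof}
Give the constraints \eqref{eq:cap} dual variables $y_{v,S}\ge0$ and put
$\ell_v=\sum_Sy_{v,S}\mathbf 1_S$. The dual of either flow program minimizes
$\sum_{v,S}y_{v,S}\rho_v(S)$ subject to every path in $\cP_i$ having length at
least $z_i$. For throughput flow $z_i=1$. For concurrent flow the $z_i\ge0$ are
variables with $\sum_iD_iz_i\ge1$. Take an optimal dual solution. Its value is
$\tau$ or $\lambda$ respectively, and is at least $\vol(V)$ by
Lemma~\ref{lem:greedy}.
\end{proof}

\section{Flow-Cut Gaps in Undirected Networks}\label{sec:undir}

\begin{theorem}\label{thm:main}
An undirected polymatroidal network with $k$ pairs has a multicut of cost at most
$4H_k\tau$ and a cut of sparsity at most $4H_k\lambda$. Given value oracles for
the $\rho_v$, such cuts can be found in deterministic polynomial time. In
particular, both cut problems have $4H_k$-approximation algorithms.
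\end{theorem}

Both bounds come from the following lemma.

\begin{lemma}\label{lem:key}
For every length assignment there are edge sets $F_\theta$, $\theta>0$, such that
\begin{itemize}
\item[(a)] $F_\theta$ separates every pair with $d(s_i,t_i)\ge2\theta$, and
\item[(b)] $\int_0^\infty\nu(F_\theta)\,d\theta\le2H_k\,\vol(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
We renumber the pairs from last to first. For $j=k,k-1,\dots,1$, consider the $j$
pairs that have no number yet, and assign each node to one of them whose source
is nearest to it. This splits $V$ into $j$ possibly empty cells. Give the number
$j$ to a pair whose cell has least volume, and call that cell $C_j$. Then
\begin{equation}\label{eq:cell}
\vol(C_j)\le\vol(V)/j .
\end{equation}
Define
\[
g_j(v)=\min_{i\le j}d(s_i,v),\qquad U_j=\{v: g_j(v)<\theta\},\qquad
F_\theta=\bigcup_{j=1}^k\delta(U_j).
\]

(a) If $F_\theta$ does not separate $s_i$ from $t_i$, then each $U_j$ contains
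both or neither. Since $s_i\in U_i$, there is a first $j$ for which $U_j$
contains both. Both are then at distance less than $\theta$ from $s_j$, so
$d(s_i,t_i)<2\theta$.

(b) Let $e=uv\in\delta(U_j)$. Then $\theta$ lies between $g_j(u)$ and $g_j(v)$,
so by the triangle inequality
\[
|\theta-g_j(u)|+|\theta-g_j(v)|=|g_j(u)-g_j(v)|\le\ell_u(e)+\ell_v(e).
\]
Hence one end of $e$, say $v$, satisfies $\ell_v(e)\ge|\theta-g_j(v)|$. Let $h$
be the least index with $g_h(v)=g_j(v)$. Then $v$ is strictly closer to $s_h$
than to any of $s_1,\dots,s_{h-1}$, so $v\in C_h$. This shows that $F_\theta$ is
covered by the sets
\[
A_{h,v}(\theta)=\{e\in\delta(v):\ \ell_v(e)\ge|\theta-g_h(v)|\},
\qquad 1\le h\le k,\quad v\in C_h .
\]
Since each $\rho_v$ is subadditive,
\begin{equation}\label{eq:Phi}
\nu(F_\theta)\le\Phi(\theta):=\sum_{h=1}^k\sum_{v\in C_h}\rho_v(A_{h,v}(\theta)).
\end{equation}
By the definition of $\hrho_v$, the integral of $\rho_v(A_{h,v}(\theta))$ over
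each of the half-lines $\theta\le g_h(v)$ and $\theta\ge g_h(v)$ is
$\hrho_v(\ell_v)$. With \eqref{eq:cell} this gives
\[
\int_0^\infty\Phi(\theta)\,d\theta\le2\sum_{h=1}^k\vol(C_h)\le2H_k\,\vol(V).
\qedhere
\]
\end{proof}

Note that $F_\theta$ changes only at the finitely many values $g_j(v)$, and is
empty for large $\theta$. We now prove the three assertions of
Theorem~\ref{thm:main}.

\subsection{Throughput flow and multicut}

Apply Lemma~\ref{lem:key} to the first assignment of Lemma~\ref{lem:dual}. By
(a), $F_\theta$ is a multicut for every $\theta\in(0,\frac12]$. By (b), the
average cost over this interval is at most $4H_k\tau$.

\subsection{Concurrent flow and sparsest cut}

Apply Lemma~\ref{lem:key} to the second assignment. By (a) and (b),
\[
\int_0^\infty D(F_\theta)\,d\theta\ge\sum_iD_i\,\frac{d(s_i,t_i)}2\ge\frac12
\qquad\text{and}\qquad
\int_0^\infty\nu(F_\theta)\,d\theta\le2H_k\lambda .
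\]
So some $\theta$ has $D(F_\theta)>0$ and
$\nu(F_\theta)\le4H_k\lambda\,D(F_\theta)$.

\subsection{Finding the cuts}

As usual, the demands and oracle values are rationals whose bit length counts
toward the input size. By Lemma~\ref{lem:greedy}, an assignment of least volume
meeting either distance condition of Lemma~\ref{lem:dual} is given by a linear
program in non-negative variables $\ell_v(e),w_v,z_i$. It minimizes $\sum_vw_v$
subject to the following: $w_v\ge c\cdot\ell_v$ for every greedy vector $c$ of
$\rho_v$; every path in $\cP_i$ has length at least $z_i$; and either all $z_i=1$
(multicut) or $\sum_iD_iz_i\ge1$ (sparsest cut). A violated constraint is found
by sorting and by shortest path computations. A linear program with constraints
of polynomial bit length and a polynomial-time separation routine is solvable in
polynomial time \cite{GLS}.

Now order the pairs as in Lemma~\ref{lem:key}. The two averaging arguments above
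remain valid with $\nu(F_\theta)$ replaced by its explicit upper bound
$\Phi(\theta)$ from \eqref{eq:Phi}, so $\nu$ never has to be evaluated. Both
$F_\theta$ and $\Phi(\theta)$ are constant on the open intervals between
consecutive numbers among $0$, $\frac12$, $g_j(v)$ and $g_j(v)\pm\ell_v(e)$. Try
one $\theta>0$ from each interval. For multicut, minimize $\Phi(\theta)$ subject
to $\theta<\frac12$. For sparsest cut, minimize $\Phi(\theta)/D(F_\theta)$
subject to $D(F_\theta)>0$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\begin{remark}
Pairs with a common source can be numbered together in Lemma~\ref{lem:key}, and
either node of a pair may serve as its source. So $k$ can be replaced by the size
of any vertex cover of the demand graph. For edge capacities a bound of this kind
is due to G\"unl\"uk \cite{Gunluk}.
\end{remark}

\subsection{Bi-partition cuts}

The usual max-cut argument, used for the same purpose in \cite{CKRV}, turns a
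sparse edge set into a sparse bi-partition.

\begin{corollary}
In deterministic polynomial time one can find $U\subseteq V$ such that
$\delta(U)$ has sparsity at most $8H_k\lambda$.
\end{corollary}

\begin{proof}
Let $F$ be the sparse cut of Theorem~\ref{thm:main}. Place the components of
$G-F$ inside or outside $U$ one at a time, each on a side that splits at least
half of its demand to the components already placed. The pairs with exactly one
node in $U$ then have demand at least $D(F)/2$. Also $\delta(U)\subseteq F$, so
$\nu(\delta(U))\le\nu(F)$.
\end{proof}

\section{Flow-Cut Gaps in Directed Networks with Symmetric Demands}\label{sec:dir}

In \cite{CKRV} this case is reduced to an auxiliary edge-capacitated network.
The multicut theorems of \cite{KPRT,ENRS} are applied there, and a further
reduction, which loses a logarithmic factor, handles sparsest cut. Here we run
the recursion of \cite{Seymour,ENRS} on the polymatroidal network itself, and
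again obtain one family of cuts that serves both problems.

Let $G$ be directed and loopless. Each node has a polymatroid $\rho_v^+$ on its
outgoing edges $\delta^+(v)$ and a polymatroid $\rho_v^-$ on its incoming edges
$\delta^-(v)$, and \eqref{eq:cap} is imposed for both. The cost $\nu(F)$ is the
minimum of $\sum_v(\rho_v^+(A_v^+)+\rho_v^-(A_v^-))$ over sets
$A_v^\pm\subseteq\delta^\pm(v)$ that cover $F$; it is subadditive. Pair $i$ must
be routed at the same rate $R_i$ in both directions. Now $\tau$ is the maximum of
$2\sum_iR_i$, and $\lambda$ is defined as before. A set $F$ separates pair $i$ if
no closed walk in $G-F$ visits both $s_i$ and $t_i$.\footnote{In \cite{CKRV} a
pair disconnected in both directions counts twice in $D(F)$. That convention can
only lower the sparsity, so Theorem~\ref{thm:dir} holds for it too.} Adding free
edges as before, we assume that $G$ is strongly connected.

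\begin{theorem}\label{thm:dir}
Let $\alpha_k=6\ln(3k)\cdot\ln\log_2(3k)$. A directed polymatroidal network with
$k$ symmetric pairs has a multicut of cost at most $\alpha_k\tau$ and a cut of
sparsity at most $2\alpha_k\lambda$.
\end{theorem}

Fix a length assignment, let $d$ be the directed distance in $G$, and put
$\Delta_i=\max\{d(s_i,t_i),d(t_i,s_i)\}$. Given a subgraph $J$, let
$E_v^\pm(t)=\{e\in\delta_J^\pm(v):\ell_v(e)\ge t\}$ for $t\ge0$ and
$E_v^\pm(t)=\emptyset$ for $t<0$, and define
\[
\vol(J)=\sum_{v\in V(J)}\int_0^\infty
\big(\rho_v^+(E_v^+(t))+\rho_v^-(E_v^-(t))\big)\,dt .
\]
The first lemma shows how a threshold cut divides this volume.

\begin{lemma}\label{lem:split}
Let $J$ be a subgraph, $a$ a node and $g=d(a,\cdot)$. There is a step function
$\varphi\ge0$ with $\int_\R\varphi=\vol(J)$ such that the following holds for
every $r\notin g(V)$. Some $F\subseteq E(J)$ with $\nu(F)\le\varphi(r)$ contains
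all edges of $J$ from $\{g<r\}$ to $\{g>r\}$, and the subgraphs $J_1,J_2$ of
$J-F$ induced by these two sets satisfy
\[
\vol(J_1)\le\int_{-\infty}^r\varphi,\qquad \vol(J_2)\le\int_r^\infty\varphi .
\]
\end{lemma}

\begin{proof}
Let $F$ be the union of the sets $E_v^+(r-g(v))$ and $E_v^-(g(v)-r)$ over
$v\in V(J)$, and put
\[
\varphi(r)=\sum_{v\in V(J)}
\big(\rho_v^+(E_v^+(r-g(v)))+\rho_v^-(E_v^-(g(v)-r))\big).
\]
Then $\nu(F)\le\varphi(r)$ and $\int_\R\varphi=\vol(J)$. An edge $e=(u,v)$ of $J$
with $g(u)<r<g(v)$ has $(r-g(u))+(g(v)-r)\le\ell_u(e)+\ell_v(e)$, so it lies in
$F$. A node $v$ with $g(v)<r$ contributes
\[
\int_0^{r-g(v)}\rho_v^+(E_v^+(t))\,dt+\int_0^\infty\rho_v^-(E_v^-(t))\,dt
\]
to $\int_{-\infty}^r\varphi$. This is at least its contribution to $\vol(J_1)$,
because its outgoing edges in $J-F$ have $\ell_v(e)<r-g(v)$. The bound for $J_2$
is symmetric.
\end{proof}

\begin{lemma}\label{lem:dirkey}
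There are edge sets $F_\theta$, $\theta>0$, such that $F_\theta$ separates every
pair with $\Delta_i\ge\theta$, and
$\int_0^\infty\nu(F_\theta)\,d\theta\le\alpha_k\vol(G)$.
\end{lemma}

\begin{proof}
If $\vol(G)=0$, the set of edges of positive length has cost $0$ and serves for
every $\theta$. Otherwise scale the lengths so that $\vol(G)=k$. Call the nodes
$s_i,t_i$ \emph{terminals}. Let $w(J)\le3k$ be $\vol(J)$ plus the number of
terminals in $J$, and let $\Delta(J)$ be the maximum of $d(a,b)$ over terminals
$a,b$ in $J$. Put $K=2\ln\log_2(3k)$, $\Psi(x)=x\ln x$ and
$\eta(x)=-\Psi(x)-\Psi(1-x)$.

Starting from $G$, we split every piece $J$ with $\Delta(J)>0$ as follows. Take
terminals $a,b$ attaining $\Delta(J)$, apply Lemma~\ref{lem:split}, and write
$w=w(J)$. For $r\in(0,\Delta(J))\setminus g(V)$ let
\[
p(r)=\frac1w\Big(\int_{-\infty}^r\varphi+
\#\{\text{terminals of $J$ with } g<r\}\Big).
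\]
Since $a\in J_1$ and $b\in J_2$, we have $1\le w(J_1)\le pw$ and
$1\le w(J_2)\le(1-p)w$. The function $p$ is non-decreasing, and $p'=\varphi/w$
except at finitely many points. Hence
\[
\int_0^{\Delta(J)}\frac{\varphi(r)\,dr}{w\,\eta(p(r))}
\le\int_{1/w}^{1-1/w}\frac{dx}{\eta(x)}
\le2\int_{1/w}^{1/2}\frac{dx}{x\ln(1/x)}=2\ln\log_2w\le K .
\]
So some such $r$ has $\Delta(J)\varphi(r)\le Kw\,\eta(p(r))$. Split $J$ into
$J_1,J_2$ at this $r$, and call the cut $F(J)$. As
$w\eta(p)=\Psi(w)-\Psi(pw)-\Psi((1-p)w)$ and $\Psi$ is increasing on
$[1,\infty)$,
\begin{equation}\label{eq:tel}
\Delta(J)\,\nu(F(J))\le K\big(\Psi(w(J))-\Psi(w(J_1))-\Psi(w(J_2))\big).
\end{equation}
Each new piece has fewer terminals than $J$, so the process ends.

Let $F_\theta$ be the union of the $F(J)$ over all pieces with
$\Delta(J)\ge\theta$. The right sides of \eqref{eq:tel} telescope, and
$\Psi(w(J))\ge0$ for the final pieces. Therefore
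\[
\int_0^\infty\nu(F_\theta)\,d\theta\le\sum_J\Delta(J)\,\nu(F(J))
\le K\Psi(3k)=\alpha_k\vol(G).
\]
Finally, suppose $\Delta_i\ge\theta$ and some closed walk through $s_i$ and $t_i$
avoids $F_\theta$. Take a minimal piece $J$ containing the walk. Then
$\Delta(J)\ge\theta$, so $J$ was split and the walk avoids $F(J)$. It cannot pass
from $J_1$ to $J_2$, so, being closed, it lies in one of them. This contradicts
the choice of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Repeat the proof of Lemma~\ref{lem:dual}. The dual now has variables $z_i,z_i'$
that bound the path lengths in the two directions from below. They satisfy
$z_i+z_i'\ge2$ for throughput flow, and $\sum_iD_i(z_i+z_i')\ge1$ for concurrent
flow. In the first case $\vol(G)\le\tau$ and all $\Delta_i\ge1$, so the sets
$F_\theta$ with $0<\theta\le1$ are multicuts of average cost at most
$\alpha_k\tau$. In the second case $\vol(G)\le\lambda$ and
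$\sum_iD_i\Delta_i\ge\frac12$. Over $0<\theta\le\max_i\Delta_i$, the integral of
$D(F_\theta)$ is then at least $\frac12$ and that of $\nu(F_\theta)$ is at most
$\alpha_k\lambda$. So some $F_\theta$ has sparsity at most $2\alpha_k\lambda$.
\end{proof}

\section{Conclusions}

Both logarithmic flow-cut gaps for undirected polymatroidal networks follow from
one greedy ordering of the sources. The rounding in Lemma~\ref{lem:key} needs
only that the $\rho_v$ are monotone and subadditive; submodularity enters through
Lemma~\ref{lem:greedy}, which relates volume to flow. We have not revisited the
polynomial bounds of \cite{CKRV} for directed networks with arbitrary demands.
We do not know whether an ordering argument can remove the factor $\log\log k$
from Theorem~\ref{thm:dir}.

\begin{thebibliography}{99}\small

\bibitem{AR} Y.~Aumann and Y.~Rabani. An $O(\log k)$ approximate min-cut max-flow
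theorem and approximation algorithm. \emph{SIAM J. Comput.} 27, 1998.

\bibitem{Bourgain} J.~Bourgain. On Lipschitz embedding of finite metric spaces in
Hilbert space. \emph{Israel J. Math.} 52, 1985.

\bibitem{CKR} G.~Calinescu, H.~Karloff and Y.~Rabani. Approximation algorithms
for the 0-extension problem. \emph{Proc. SODA}, 2001.

\bibitem{CKRV} C.~Chekuri, S.~Kannan, A.~Raja and P.~Viswanath. Multicommodity
flows and cuts in polymatroidal networks. arXiv:1110.6832, 2011;
\emph{SIAM J. Comput.} 44, 2015.

\bibitem{CL} C.~Chekuri and A.~Louis. On sparsest cut and conductance in directed
polymatroidal networks. arXiv:2410.20525, 2024.

\bibitem{CKY} M.~Chrobak, C.~Kenyon and N.~Young. The reverse greedy algorithm
for the metric $k$-median problem. \emph{Inform. Process. Lett.} 97, 2006.

\bibitem{Cohen} E.~Cohen. Size-estimation framework with applications to
transitive closure and reachability. \emph{J. Comput. System Sci.} 55, 1997.

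\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain
polyhedra. In \emph{Combinatorial Structures and Their Applications}, Gordon and
Breach, 1970.

\bibitem{ENRS} G.~Even, J.~Naor, S.~Rao and B.~Schieber. Divide-and-conquer
approximation algorithms via spreading metrics. \emph{J. ACM} 47, 2000.

\bibitem{FRT} J.~Fakcharoenphol, S.~Rao and K.~Talwar. A tight bound on
approximating arbitrary metrics by tree metrics. \emph{J. Comput. System Sci.}
69, 2004.

\bibitem{FHL} U.~Feige, M.~Hajiaghayi and J.~R. Lee. Improved approximation
algorithms for minimum weight vertex separators. \emph{SIAM J. Comput.} 38, 2008.

\bibitem{GVY} N.~Garg, V.~V. Vazirani and M.~Yannakakis. Approximate max-flow
min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.} 25, 1996.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric
Algorithms and Combinatorial Optimization}. Springer, 1988.

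\bibitem{Gunluk} O.~G\"unl\"uk. A new min-cut max-flow ratio for multicommodity
flows. \emph{SIAM J. Discrete Math.} 21, 2007.

\bibitem{Hassin} R.~Hassin. \emph{On Network Flows}. PhD thesis, Yale University,
1978.

\bibitem{KPRT} P.~Klein, S.~Plotkin, S.~Rao and \'E.~Tardos. Approximation
algorithms for Steiner and directed multicuts. \emph{J. Algorithms} 22, 1997.

\bibitem{LM} E.~L. Lawler and C.~U. Martel. Computing maximal ``polymatroidal''
network flows. \emph{Math. Oper. Res.} 7, 1982.

\bibitem{LMM} J.~R. Lee, M.~Mendel and M.~Moharrami. A node-capacitated
Okamura-Seymour theorem. arXiv:1209.2744, 2012.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and
their use in designing approximation algorithms. \emph{J. ACM} 46, 1999.

\bibitem{LLR} N.~Linial, E.~London and Y.~Rabinovich. The geometry of graphs and
some of its algorithmic applications. \emph{Combinatorica} 15, 1995.

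\bibitem{Lovasz} L.~Lov\'asz. Submodular functions and convexity. In
\emph{Mathematical Programming: The State of the Art}, Springer, 1983.

\bibitem{MN} M.~Mendel and A.~Naor. Maximum gradient embeddings and monotone
clustering. \emph{Combinatorica} 30, 2010.

\bibitem{MS} M.~Mendel and C.~Schwob. Fast C-K-R partitions of sparse graphs.
arXiv:0809.1902, 2008.

\bibitem{Seymour} P.~D. Seymour. Packing directed circuits fractionally.
\emph{Combinatorica} 15, 1995.

\end{thebibliography}
\end{document}
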